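\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\def\Mod{\operatorname{Mod}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\title[Normal subgroups modulo powers of twists]{Normal subgroups of mapping class groups modulo twist powers of exponent at least twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quotient of the mapping class group of a surface of genus $g\ge 2$ with $n\ge 0$ marked points by the $p$-th powers of all Dehn twists. For every $p\ge 12$, we prove that it contains a free subgroup of infinite rank with the congruence extension property. In particular, it is SQ-universal, and it has a chain of normal subgroups ordered like the real line, with all relative indices infinite. The bound on $p$ does not depend on the surface, and closed surfaces are included.
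\end{abstract}

\maketitle

\section{Introduction and statements}

Let $S_g^n$ be the closed oriented surface of genus $g\ge 2$ with $n\ge 0$ marked points, and let $\Mod_g^n$ be its orientation-preserving mapping class group. The $p$-th powers of Dehn twists generate a normal subgroup $\Mod_g^n[p]$, and we set
\[\Gamma_g^n(p)=\frac{\Mod_g^n}{\Mod_g^n[p]}.\]
These groups arise in the study of quantum representations, which send Dehn twists to elements of finite order. They are infinite for $g=2$ and $p\ge4$ by Humphries \cite{Hu}, and for $g\ge 3$ and $p\notin\{1,2,3,4,6,8,12\}$ by Funar \cite{F}.

\subsection{Normal subgroups}
Funar and Pitsch \cite{FP} showed that $\Gamma_g^0(p)$ is not commensurable to a higher-rank lattice when $g\ge4$ and $p\ge 2g-1$. Aramayona and Funar \cite{AF} removed the dependence on the genus by adding a marked point. Their main theorem states that, for the exponents of \cite{Hu,F}, the group $\Gamma_g^1(p)$ has an infinite descending normal series with infinite successive indices.

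Much more is known for sufficiently divisible exponents. Building on work of Dahmani \cite{D}, Dahmani, Hagen and Sisto \cite{DHS} proved that $\Gamma_g^n(p)$ is acylindrically hyperbolic when $p$ is a multiple of an unspecified integer depending on the surface; see also \cite{BHMS}. For those exponents, Theorem \ref{thm:main} below follows from \cite{DGO}. The problem of removing such divisibility conditions is raised in \cite[Section 1.2]{CSW}. Our main result requires only a small absolute lower bound on $p$.

\begin{theorem}\label{thm:main}
Let $g\ge2$, $n\ge0$ and $p\ge12$. Then $\Gamma_g^n(p)$ contains a free subgroup $F$ of countably infinite rank with the congruence extension property: every normal subgroup of $F$ is the intersection of $F$ with a normal subgroup of $\Gamma_g^n(p)$.
\end{theorem}

Thus the whole ordered set of normal subgroups of $F$ is reproduced in $\Gamma_g^n(p)$. In particular:

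\begin{corollary}\label{cor:main}
Let $g\ge2$, $n\ge0$ and $p\ge12$.
\begin{enumerate}
\item There are normal subgroups $Q_t$ of $\Gamma_g^n(p)$, for $t\in\R$, such that $Q_s$ is a subgroup of infinite index of $Q_t$ whenever $s<t$.
\item The group $\Gamma_g^n(p)$ is SQ-universal: every countable group embeds in one of its quotients.
\item The group $\Gamma_g^n(p)$ is not commensurable to an irreducible lattice in a connected semisimple Lie group with finite center and real rank at least $2$.
\end{enumerate}
\end{corollary}

\subsection{Relations supported on a handle}
A \emph{handle} is a torus with one boundary component and no marked points. For a handle $Z$, let $G$ be the quotient of $\Mod(Z)$ by the subgroup $\Mod(Z)[p]$ generated by the $p$-th powers of all Dehn twists, including the boundary twist. An embedding $Z\subset S_g^n$ induces a homomorphism $G\to\Gamma_g^n(p)$. We deduce Theorem \ref{thm:main} from the following result.

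\begin{theorem}\label{thm:handle}
Let $p\ge12$. There is a normal subgroup $\Pi$ of finite index in $G$ with the following property. For all $g\ge2$ and $n\ge0$, and every normal subgroup $K$ of $G$ contained in $\Pi$, the natural map
\[G/K\longrightarrow \Gamma_g^n(p)/\ncl{K}\]
is injective.
\end{theorem}

The proof uses neither quantum representations nor covers. We represent a product of powers of twists by a punctured disc, group the punctures so that the groups carry pairwise crossing curves, and apply a combinatorial Gauss--Bonnet inequality. The lower bound on the total angle at each group comes from an induction on the surface.

Several ingredients adapt known ideas. Our angles are a variant of subsurface projection distances \cite{MM}, and Lemma \ref{lem:angles} plays the role of Behrstock's inequality \cite{B}. We use surgery on arcs as in \cite{HPW}, and the ordering of arcs as in \cite{HKM}. Shortening a word by rotating part of a path is the method of \cite{DHS}. The induction resembles the local-to-global arguments of \cite{JS}.

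\subsection{Small exponents}
Our results include the exponent $12$, which is excluded in \cite{AF} for $g\ge3$. They say nothing about $p\le 11$, so they do not contain the statement of \cite{AF} for those exponents. Some restriction is needed, since $\Gamma_g^0(2)$ is finite \cite{Hu}. The natural range for Theorem \ref{thm:handle} would be $p\ge7$, where $G$ is non-elementary hyperbolic. We have not been able to treat $7\le p\le 11$.

\section{Preliminaries}

We fix $p\ge12$ and write $S=S_g^n$, treating marked points as punctures. Our reference for surfaces and mapping class groups is \cite{FM}.

\subsection{Curves and arcs}
The letter $Y$ denotes $S$, or a component of the surface obtained by cutting $S$ along disjoint, pairwise non-isotopic curves. Elements of $\Mod(Y)$ fix $\partial Y$ pointwise.

A \emph{curve} is an essential simple closed curve, parallel neither to the boundary nor to a puncture. An \emph{arc} is an essential simple arc with both ends on $\partial Y$. Both are taken up to isotopy, with endpoints free to slide, and representatives are always in minimal position. We write $i(\cdot,\cdot)$ for the geometric intersection number, and say that $y$ \emph{crosses} $z$ if $i(y,z)>0$. A \emph{path} of length $L\ge1$ is a sequence $\alpha_0,\dots,\alpha_L$ of curves or arcs with $i(\alpha_j,\alpha_{j+1})=0$; repetitions are allowed.

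\subsection{The handle group}\label{sec:handle}
The center of $\Mod(Z)\cong B_3$ is cyclic, with quotient $\mathrm{PSL}_2(\Z)$, and the square of a generator is the boundary twist. Hence $G$ is a central extension of the $(2,3,p)$ triangle group by a finite cyclic group. A central extension of a closed surface group by $\Z/r\Z$ splits over any subgroup of index $r$. So $G$ is virtually a hyperbolic surface group, and in particular it is residually finite.

The arcs of $Z$ form the Farey graph. Its quotient by $\Mod(Z)[p]$ has valence at most $p$, and $G$ acts transitively on the vertices of this quotient. The stabilizers are finite, being generated by a twist and the image of the center. Therefore only finitely many elements of $G$ move a given vertex by distance at most $15$. We choose a normal subgroup $\Pi$ of finite index containing none of them except the identity. Then:
\begin{equation}\label{eq:deep}
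\parbox{0.85\textwidth}{if $f\in\Mod(Z)$ maps to a nontrivial element of $\Pi$, no path of arcs of length at most $15$ joins an arc $\alpha$ to $f\alpha$.}
\end{equation}
Fix a normal subgroup $K$ of $G$ contained in $\Pi$, and let $K_Z$ be its preimage in $\Mod(Z)$. As $K_Z$ is normal, it determines a subgroup $K_{Z'}$ of $\Mod(Z')$ for every oriented handle $Z'$.

\subsection{Words}\label{sec:words}
A \emph{letter} in $Y$ is a mapping class of one of two kinds:
\begin{itemize}
\item a \emph{twist letter} $T_c^{jp}$, where $j\ne0$ and $c$ is a curve or a boundary component. Its \emph{support} and its \emph{center} are $c$;
\item a \emph{handle letter}, that is, an element of $K_{Z'}\setminus\Mod(Z')[p]$ for a handle $Z'\subseteq Y$. Its support is $Z'$ and its center is $\partial Z'$.
\end{itemize}
Both kinds are invariant under conjugation. The letters in $S$ generate the kernel of $\Mod(S)\to\Gamma_g^n(p)/\ncl K$.

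A letter \emph{misses} a curve or arc if its support can be made disjoint from it. By convention, boundary twists miss everything. A letter fixes whatever it misses.

A \emph{word} is a finite sequence of letters. It is \emph{minimal} if, among words with the same product, it has the fewest handle letters and, subject to that, the fewest twist letters. Consecutive subwords of a minimal word are minimal. The \emph{Hurwitz move} $(s,t)\mapsto(sts^{-1},s)$ on adjacent letters preserves the product and minimality. It also preserves the property that all letters miss a given curve or arc. We record two facts about a minimal word $w$ in $Y$.

\begin{enumerate}
\item[(W1)] Suppose that all letters of $w$ miss a curve $x$. Then at most one of them is a twist about $x$. Each of the others lies in a component of $Y$ cut along $x$, and those in a given component form a minimal word there.
\item[(W2)] If $Y$ is a handle and $w$ contains a handle letter, then the product of $w$ is a handle letter, so \eqref{eq:deep} applies to it.
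\end{enumerate}
For (W1), twists about $x$ commute with all letters of $w$, letters in different components commute, and a cheaper word in one component would give a cheaper word in $Y$. For (W2), the product lies in $K_Y$, and if it lay in $\Mod(Y)[p]$ it could be written without handle letters.

\subsection{Ordering arcs}\label{sec:order}
Let $\partial$ be a boundary component of $Y$, and fix an oriented lift $\widetilde\partial$ to the universal cover. The other boundary lines of the cover are linearly ordered. Each such line $\xi$ determines a homotopy class $\alpha(\xi)$ of paths in $Y$ issuing from $\partial$, obtained by joining $\widetilde\partial$ to $\xi$. Let $I(Y,\partial)$ be the ordered set of those $\xi$ for which $\alpha(\xi)$ is an arc.

The positive generator of the stabilizer of $\widetilde\partial$ acts by an increasing map, written $\xi\mapsto\xi+1$. Its orbits are unbounded in both directions. The group $\Mod(Y)$ acts on $I(Y,\partial)$ through the lifts fixing $\widetilde\partial$ pointwise. This action preserves the order and commutes with $\xi\mapsto \xi+1$, and $T_\partial$ acts as $\xi\mapsto\xi\pm1$. A letter which misses $\alpha(\xi)$ and is not a twist about $\partial$ fixes $\xi$.

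\section{Normal subgroups via handles}

Here we derive the results of the introduction from the following proposition, which is proved in Sections \ref{sec:strands}--\ref{sec:minimal}.

\begin{proposition}\label{prop:main}
Let $w$ be a nonempty minimal word in $Y$ with product $h$. Let $\alpha_0,\dots,\alpha_L=h\alpha_0$ be a path of arcs or separating curves, with $L\le15$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $w$ is Hurwitz equivalent to a word whose first letter misses some $\alpha_j$;
\item[(b)] $L\ge12$, and some curve which crosses every $\alpha_j$ is missed by all letters of $w$.
\end{enumerate}
\end{proposition}

Applying this repeatedly with $L=1$, removing one letter each time, we obtain:
\begin{equation}\label{eq:fix}
\parbox{0.85\textwidth}{if the product of a minimal word fixes an arc or a separating curve $\alpha$, then all of its letters miss $\alpha$.}
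\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
Let $f\in\Mod(Z)$ be a product of letters in $S$. We must show that $f\in K_Z$. Put $z=\partial Z$, and let $Y$ be the other side of $z$.

By \eqref{eq:fix}, all letters of a minimal word for $f$ miss $z$. Hence $f=f_1f_2$, where $f_1\in K_Z$ and $f_2$ is a product of letters in $Y$. The kernel of $\Mod(Z)\times\Mod(Y)\to\Mod(S)$ is generated by $(T_z,T_z^{-1})$. So for some $j$ we have $f_1^{-1}f=T_z^j$ in $\Mod(Z)$ and $f_2=T_z^j$ in $\Mod(Y)$.

Now $f_2$ fixes every arc of $Y$. By \eqref{eq:fix}, the letters of a minimal word for $f_2$ in $Y$ miss every arc. Every curve of $Y$ crosses some arc, so these letters are twists about $z$. Thus $p$ divides $j$, and $f\in K_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use two known facts. First, since $G$ is non-elementary hyperbolic, it has a subgroup $H=F_2\times A$, with $F_2$ free of rank two and $A$ finite, and a finite subset $B\subset H\setminus\{1\}$, such that $\ncl{R}_G\cap H=R$ for every normal subgroup $R$ of $H$ disjoint from $B$ \cite[Theorems 2.24 and 2.27]{DGO}. Second, the two-generator embedding construction of \cite{HNN} gives a subgroup $F_\infty\le F_2$ with free basis $e_1,e_2,\dots$ which has the congruence extension property in $F_2$.

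Choose a normal subgroup $M$ of finite index in $F_2$, contained in $\Pi$ and disjoint from $B$. Infinitely many basis elements $e_{j_0},e_{j_1},\dots$ lie in one coset of $M$. The elements $e_{j_l}e_{j_0}^{-1}$, for $l\ge1$, are a basis of a free factor $F$ of $F_\infty$, and $F\le M$. Being a retract of $F_\infty$, the group $F$ has the congruence extension property in $F_2$.

Let $R$ be a normal subgroup of $F$. Its normal closure $R'$ in $F_2$ lies in $M$, is normal in $H$, and meets $F$ in $R$. Hence $K=\ncl{R'}_G$ lies in $\Pi$ and meets $F$ in $R$. By Theorem \ref{thm:handle}, the group $F/R$ injects into $\Gamma_g^n(p)/\ncl K$. For $R=1$ this shows that $F$ embeds in $\Gamma_g^n(p)$. For general $R$ it is the congruence extension property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Index a basis of $F$ by $\Q$. Let $R_t$ be the normal closure in $F$ of the basis elements with index less than $t$, and let $Q_t$ be the normal closure of $R_t$ in $\Gamma_g^n(p)$. Then $Q_t\cap F=R_t$, so $[Q_t:Q_s]\ge[R_t:R_s]=\infty$ for $s<t$. This gives (1). Part (2) holds because every countable group is a quotient of $F$. By (1), every subgroup of finite index has an infinite normal subgroup of infinite index, so (3) follows from the Normal Subgroup Theorem \cite{Ma}.
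\end{proof}

\section{Strands and angles}\label{sec:strands}

In this section we measure angles at a curve and bound them by intersection numbers.

\subsection{Strands}
Let $x$ be a curve in $Y$. Cutting along $x$ creates boundary components $x^+$ and $x^-$, lying in components $Y^+$ and $Y^-$, which may coincide. Fix an oriented lift $\widetilde x$. We identify the universal covers of $Y^\pm$ with the two regions adjacent to $\widetilde x$ in the complement of the preimage of $x$. By a \emph{line} we mean a lift of $x$ or of a component of $\partial Y$. Put $I^\pm=I(Y^\pm,x^\pm)$, both ordered using the orientation of $\widetilde x$.

A \emph{strand} through $x$ is a pair $(\xi^+,\xi^-)\in I^+\times I^-$, taken modulo $(\xi^+,\xi^-)\sim(\xi^++1,\xi^-+1)$. Mapping classes preserving $x$ and its sides act on strands. The twist $T_x$ shifts one coordinate by $\pm1$.

For strands $s=(\xi^+,\xi^-)$ and $t=(\eta^+,\eta^-)$, let $i^\pm$ be the intersection number of $\alpha(\xi^\pm)$ and $\alpha(\eta^\pm)$ in $Y^\pm$. Let $m$ be the number of integers $j$ such that
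\[\eta^++j>\xi^+\ \text{ and }\ \eta^-+j<\xi^-,\qquad\text{or}\qquad \eta^++j<\xi^+\ \text{ and }\ \eta^-+j>\xi^-.\]
These integers form a finite interval, and all satisfy the same alternative. Set
\[\kappa(s,t)=2m+i^++i^-.\]

The pair $(s,t)$ is a \emph{step} if $m=0$ and $i^+,i^-\le1$. The step is \emph{short} if $i^+=i^-=0$, and \emph{long} otherwise. For a step, the representative of $t$ can be chosen so that
\begin{equation}\label{eq:step}
\xi^+\le\eta^+\le\xi^++1\qquad\text{and}\qquad \xi^-\le\eta^-\le\xi^-+1.
\end{equation}
Indeed, take the least translate satisfying both lower bounds. The upper bounds then follow from $m=0$.

A chain of $a\ge1$ steps, $b$ of them long, has \emph{length}
\[\max\Big\{a,\ \tfrac34(a+b)\Big\}.\]
Let $d_x(s,t)$ be the least length of a chain from $s$ to $t$. This function is symmetric and satisfies the triangle inequality. A chain of length less than $12$ has $a\le 11$ and $a+b\le15$.

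\begin{lemma}\label{lem:surgery}
Let $s,t,t'$ be strands through $x$.
\begin{enumerate}
\item $d_x(s,t)\le 1+\kappa(s,t)/2$.
\item If $\kappa(s,t)+\kappa(s,t')\le3$, then $d_x(t,t')\le3$.
\item If $\xi,\eta\in I^+$ and $i(\alpha(\xi),\alpha(\eta))=1$, there is $\zeta\in I^+$, weakly between $\xi$ and $\eta$, whose arc is disjoint from $\alpha(\xi)$ and $\alpha(\eta)$. The same holds in $I^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a surgery. Suppose that $\sigma=\alpha(\xi)$ and $\tau=\alpha(\eta)$ cross, where $\xi,\eta\in I^+$. Choose an end of $\tau$, and let $q$ be the point of $\sigma\cap\tau$ nearest to that end along $\tau$. Follow $\sigma$ from its origin to $q$, and then follow $\tau$ to the chosen end. After a small push, the result $\sigma'$ is simple and disjoint from $\sigma$. It meets $\tau$ only near the points of $\sigma\cap\tau$ which precede $q$ on $\sigma$.

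Lift $\sigma$ so that it joins $\widetilde x$ to $\xi$. By minimal position, the lift of $\tau$ crossing it at $q$ joins two lines $\zeta_1<\xi<\zeta_2$. So $\sigma'$ is essential, and $\sigma'=\alpha(\zeta)$ for some $\zeta\in\{\zeta_1,\zeta_2\}$. As $\sigma'$ starts next to $\sigma$ and is disjoint from it, $\xi-1\le\zeta\le\xi+1$. As the lifts of $\tau$ are disjoint,
\begin{equation}\label{eq:gap}
\text{no translate $\eta+j$ lies strictly between $\zeta_1$ and $\zeta_2$.}
\end{equation}
If $i(\sigma,\tau)=1$, the two ends of $\tau$ yield both $\zeta_1$ and $\zeta_2$, and both arcs are disjoint from $\tau$. Then \eqref{eq:gap} gives (3).

Now let $s=(\xi^+,\xi^-)$ and $t=(\eta^+,\eta^-)$. We claim that, unless $(s,t)$ is a step, some short step from $s$ lowers $\kappa(\cdot,t)$ by at least $2$. If $m>0$, replace $\xi^+$ by $\xi^+\pm1$, with the sign which lowers $m$ by one. If $i^+\ge2$, perform the surgery at whichever of the two extreme intersection points of $\tau$ comes first on $\sigma$. Replacing $\xi^+$ by $\zeta$ is a short step and lowers $i^+$ by at least $2$. By \eqref{eq:gap}, it does not increase $m$. The case $i^-\ge2$ is symmetric.

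Hence $s$ and $t$ are joined by a chain with $b\le1$ and $2(a-1)+b\le\kappa(s,t)$. Its length is at most $a+b/2$, which proves (1). In (2), concatenating two such chains gives $b\le2$ and $2(a-2)+b\le3$. So $a\le3$ and $a+b\le4$, and the length is at most $3$.
\end{proof}

\subsection{Angles}
Let $y$ be a curve or arc crossing $x$. Each point of $x\cap y$ determines a strand, formed by the two adjacent segments of $y\setminus x$. We call these the \emph{strands of $y$}; with multiplicity there are $i(x,y)$ of them. If $z$ crosses $x$ and $s$ is any strand, let $\kappa_z(s)$ be the maximum of $\kappa(s,t)$ over the strands $t$ of $z$.

\begin{lemma}\label{lem:count}
If $y$ and $z$ cross $x$, then $\sum_s\kappa_z(s)\le2\,i(y,z)$, where $s$ runs over the strands of $y$.
\end{lemma}

\begin{proof}
We may assume that $x\cap y\cap z=\emptyset$. Given a point of $y\cap z$, lift it, together with the segments of $y\setminus x$ and $z\setminus x$ through it. Each lifted segment joins two lines. Say that the point has type $0$, $1$ or $2$ according to the number of lines which the two segments share.

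Let $s$ and $t$ be strands of $y$ and $z$, and lift $s$ through $\widetilde x$. The number $i^+$ counts the lifts of the $+$ segment of $t$ whose end lines are distinct from, and linked with, those of the $+$ segment of $s$. Each gives a different point of type $0$ on that segment. The same holds for $i^-$. Each integer counted by $m$ gives a lift of $t$ through $\widetilde x$ which must cross the lift of $s$. These crossings are distinct points of type $1$, with shared line $\widetilde x$.

A segment of $y\setminus x$ has at most two ends on $x$. A point of type $0$ on it contributes at most $1$ to the sum for each end. A point of type $1$ contributes at most $2$, and only for the end on the shared line. A point of type $2$ contributes nothing.
\end{proof}

In particular, strands of $y$ and $z$ are at distance at most $1$ when $i(y,z)=0$.

A \emph{weighted family} $r$ is a finite formal sum of curves and arcs with positive coefficients, and we extend $i$ linearly. If $i(r,x)>0$, a \emph{random strand} of $r$ is a strand of one of its terms, chosen with probability proportional to the coefficient. For any $z$ crossing $x$, Lemma \ref{lem:count} gives
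\begin{equation}\label{eq:mean}
\mathbb E\,\kappa_z(s)\le \frac{2\,i(r,z)}{i(r,x)}\qquad\text{for a random strand $s$ of $r$.}
\end{equation}

For distinct curves or arcs $y,z$ crossing $x$, the \emph{angle} $D_x(y,z)$ is the maximum of $\mathbb E\,d_x(s,t)$ over all joint distributions of a random strand $s$ of $y$ and a random strand $t$ of $z$. We put $D_x(y,y)=0$. Angles are symmetric and invariant under mapping classes. They satisfy the triangle inequality, as one sees by choosing the middle strand independently.

\begin{lemma}\label{lem:angles}
Let $y$ and $z$ cross $x$.
\begin{enumerate}
\item $D_x(y,z)\le1+i(y,z)/i(x,y)$.
\item If some weighted family $r$ satisfies $i(r,y)+i(r,z)<2\,i(r,x)$, then $D_x(y,z)\le3$.
\item If $x,y,z$ are pairwise crossing curves, and each of $D_x(y,z)$, $D_y(z,x)$, $D_z(x,y)$ is at most $3$, then their sum is at most $6$.
\end{enumerate}
\end{lemma}

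\begin{proof}
Part (1) follows from \eqref{eq:mean} and Lemma \ref{lem:surgery}(1). In (2), the mean of the integer $\kappa_y(s)+\kappa_z(s)$ over the strands of $r$ is less than $4$. So it is at most $3$ for some $s$, and Lemma \ref{lem:surgery}(2) applies.

For (3), assume that $i(y,z)$ is the largest of the three intersection numbers, and put $q=i(y,z)/\max\{i(x,y),i(x,z)\}\ge1$. By (1) and symmetry, the sum is at most $\min\{3,1+q\}+2(1+1/q)$. This is at most $6$ both for $1\le q\le2$ and for $q\ge2$.
\end{proof}

\section{A Gauss--Bonnet inequality}\label{sec:GB}

Let $P$ be a disc with $N\ge1$ holes and a base point $*$ on its outer boundary. A homomorphism $\pi_1(P,*)\to\Mod(Y)$ defines a $Y$-bundle over $P$, in which curves and arcs of the fiber can be transported. To avoid confusion, we call embedded arcs in the base \emph{routes}. Let $h$ be the monodromy of the outer boundary. Suppose that over the boundary of each hole $v$ we are given a curve $c_v$, which the monodromy $h_v$ of that hole preserves together with its sides.

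\begin{proposition}\label{prop:GB}
Let $\alpha_0,\dots,\alpha_L=h\alpha_0$ be a path in the fiber over $*$. Assume that:
\begin{enumerate}
\item $d_{c_v}(s,h_vs)\ge12$ for every hole $v$ and every strand $s$ through $c_v$;
\item along every route between distinct holes $u$ and $v$, the transport of $c_u$ crosses $c_v$;
\item along every route from a hole $v$ to $*$, the transport of $c_v$ crosses every $\alpha_j$.
\end{enumerate}
Then $L\ge12$. If $N\ge2$, then $L\ge16$.
\end{proposition}

We will cut $P$ open to a polygon and apply the next lemma, which is proved at the end of the section.

\begin{lemma}\label{lem:polygon}
Let $\alpha_0,\dots,\alpha_L$ be a path. Let $y_0,\dots,y_k$, with $k\ge2$, be pairwise crossing curves, each crossing every $\alpha_j$. Assume that, for all $0\le j<k$ and $0\le l\le k$,
\begin{gather}
i(y_j,y_{j+1})\le\max\{i(y_j,y_l),\,i(y_{j+1},y_l)\},\label{eq:tree}\\
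i(\alpha_0,y_0)\le i(\alpha_0,y_l),\qquad i(\alpha_L,y_k)\le i(\alpha_L,y_l).\label{eq:ends}
\end{gather}
Put $y_{-1}=\alpha_0$, $y_{k+1}=\alpha_L$ and $\theta_j=D_{y_j}(y_{j-1},y_{j+1})$. Then
\[\sum_{j=1}^{k-1}\theta_j\le6(k-1)\qquad\text{or}\qquad\sum_{j=0}^{k}\theta_j\le L+6k-4.\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:GB}]
We argue by induction on $N$. If $N=1$, transport $c_v$ to $*$ and choose strands $s_j$ of $\alpha_j$ through it, with $s_L=hs_0$. Then $12\le d_{c_v}(s_0,hs_0)\le L$. From now on $N\ge2$.

Consider first a route from a hole $v$ to itself. Together with a segment of the boundary of $v$, it bounds a disc with holes $P'\subset P$, away from the outer boundary. We claim that if $P'$ has at least one hole, then the transport of $c_v$ along the route crosses $c_v$.

Take a base point on that segment, and let $h'$ be the outer monodromy of $P'$. By (2), the curves transported to this base point from the holes of $P'$ cross $c_v$. They also cross $h'c_v$, because a route can be made to wind once around the outer boundary of $P'$ and remain embedded. If $i(c_v,h'c_v)=0$, the inductive hypothesis would apply to $P'$ and the path $c_v,h'c_v$ of length $1$. This is impossible, and the claim follows.

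The \emph{weight} of a route between two holes is the intersection number of their curves, compared along the route. Choose $N-1$ disjoint routes joining the holes in a tree, with least total weight. Cutting $P$ along them gives an annulus. Its inner boundary consists of $k=2N-2$ sides of routes, alternating with $k$ segments of hole boundaries, which we call \emph{corners}.

In the universal cover of this annulus, transport the curves at the successive corners to a fixed lift of $*$. We obtain curves $y_j$, for $j\in\Z$, with $y_{j+k}=hy_j$. Shift the indices so that $i(\alpha_0,y_0)\le i(\alpha_0,y_j)$ for all $j\in\Z$. Applying $h$, we see that \eqref{eq:ends} holds. From now on we keep only $y_0,\dots,y_k$, and check the other hypotheses of Lemma \ref{lem:polygon}.

Each $y_j$ is transported along a route, so it crosses $\alpha_0,\dots,\alpha_L$ by (3). Two corners whose indices differ by at most $k$ are joined by an arc which projects to a route in the annulus. If they belong to distinct holes, their curves cross by (2). If they belong to the same hole, the route encloses an edge of the tree, and hence another hole, so their curves cross by the claim.

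To check \eqref{eq:tree}, delete the edge of the tree between corners $j$ and $j+1$. The tree can be reconnected by the route from corner $l$ to one of these two corners. By minimality, this route weighs at least as much as the deleted edge.

Now go once around a hole $v$. We meet the ends of edges of the tree and, if $v$ is the hole of $y_0$, also the route to $*$ which defines $y_0$. Transport to $v$ the curve at the far end of each edge, and transport $\alpha_0$ along the route to $*$ if it occurs. This gives a sequence $z_0,\dots,z_r=h_v^{\pm1}z_0$ in which consecutive terms cross. The angles at $c_v$ between consecutive terms are exactly the $\theta_j$ for which corner $j$ belongs to $v$.

Choose random strands $s_0,\dots,s_{r-1}$ of $z_0,\dots,z_{r-1}$, and put $s_r=h_v^{\pm1}s_0$. Taking expectations in the triangle inequality and using (1), we find that these $\theta_j$ add up to at least $12$. Corners $0$ and $k$ belong to the same hole, so
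\[\sum_{j=1}^{k-1}\theta_j\ge12(N-1)=6k\qquad\text{and}\qquad\sum_{j=0}^k\theta_j\ge12N=6k+12.\]
The first alternative of Lemma \ref{lem:polygon} is excluded, and the second gives $L\ge16$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:polygon}]
The construction imitates the incremental construction of a Voronoi diagram.

Let $C$ be a polygonal circle with vertices labeled, in order, by
\[\alpha_0,\ y_0,\dots,y_k,\ \alpha_L,\dots,\alpha_1.\]
Linear interpolation along the sides assigns a weighted family $r_t$ to each $t\in C$. For $u\in\{y_0,\dots,y_k\}$, put $f_u(t)=i(r_t,u)$. This function is affine on each side and vanishes only at the vertex $u$.

Choose a weighted family $r_*$ for which the numbers $i(r_*,y_j)$, $0\le j\le k$, are distinct. A generic positive combination of $y_0,\dots,y_k$ will do. We insert these curves one at a time, in increasing order of $i(r_*,\cdot)$.

\medskip\noindent\emph{Step 1: the construction.}
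At each stage we have a continuous function $\Phi$ on $C$, and a subdivision of $C$ into a cyclic sequence of closed intervals, some of which may be points. Each interval has an \emph{owner} $u$ among the inserted curves, and $\Phi=f_u$ on it. Consecutive intervals have distinct owners, and we call their junction a \emph{wall}. At the start, the first curve owns all of $C$ and there are no walls.

To insert $x$, let $J$ be the component of $\{f_x<\Phi\}$ containing the vertex $x$. It is an open interval whose closure contains no previously inserted vertex. Remove $J$ from the old intervals, add $\overline J$ with owner $x$, and replace $\Phi$ by $f_x$ on $\overline J$. This creates two walls and \emph{destroys} the walls lying in $J$.

The function $\Phi$ stays concave on each side. Indeed, if it is concave on a side, then $\{f_x<\Phi\}$ meets that side in a connected set. So on that side, $\Phi$ is either unchanged or replaced by $\min\{\Phi,f_x\}$. In particular, from the insertion of $x$ onwards, $\Phi\le f_x$ on the two sides at $x$.

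\medskip\noindent\emph{Step 2: the cost of an insertion.}
If an interval is owned by $u$, and its neighbors by $u'$ and $u''$, its \emph{cost} is $D_u(u',u'')$. It is \emph{principal} if it contains the vertex $u$. Let $\Sigma$ be the total cost of the principal intervals minus the total cost of the others. When just two curves have been inserted, $\Sigma=0$. We claim that each further insertion increases $\Sigma$ by at most $6$ per destroyed wall.

Suppose that $J$ contains no wall. The new interval has cost $0$, and an old interval of cost $D_u(u',u'')$ splits into two, of costs $D_u(u',x)$ and $D_u(x,u'')$. If the old interval is principal, exactly one of the two is; otherwise neither is. In both cases the triangle inequality shows that $\Sigma$ does not increase.

Suppose that $J$ contains $e\ge1$ walls, separating intervals with owners $u_0,\dots,u_e$. Then:
\begin{itemize}
\item the new interval has cost at most $\sum_{j=1}^eD_x(u_{j-1},u_j)$;
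\item for $0<j<e$, a non-principal interval disappears, whose cost is at most $D_{u_j}(u_{j-1},x)+D_{u_j}(x,u_{j+1})$;
\item the costs of the two extreme intervals change by at most $D_{u_0}(x,u_1)$ and $D_{u_e}(u_{e-1},x)$.
\end{itemize}
So $\Sigma$ increases by at most the sum of all angles of the triples $(x,u_{j-1},u_j)$.

Consider such a triple $(x,u,u')$, with its wall at $t\in J$. Since $f_x(t)<f_u(t)=f_{u'}(t)$, Lemma \ref{lem:angles}(2) applied to $r_t$ bounds the angles at $u$ and $u'$ by $3$. Applied to $r_*$, it bounds the angle at $x$ by $3$. Lemma \ref{lem:angles}(3) now proves the claim.

\medskip\noindent\emph{Step 3: the final subdivision.}
On the closed side from $y_j$ to $y_{j+1}$, where $0\le j<k$, we have $\Phi\le\min\{f_{y_j},f_{y_{j+1}}\}$. By \eqref{eq:tree} and pairwise crossing, every other $f_u$ is strictly larger than this minimum. So the principal intervals of $y_j$ and $y_{j+1}$ both end at the midpoint of the side. Any intervals between them are points, owned alternately by these two curves, and have cost $0$. In particular, the principal interval of $y_j$ has cost $\theta_j$ for $0<j<k$.

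Similarly, \eqref{eq:ends} shows that the principal interval of $y_0$ contains the whole side from $y_0$ to $\alpha_0$, and that of $y_k$ contains the side from $y_k$ to $\alpha_L$.

Identify the part of $C$ labeled $\alpha_0,\dots,\alpha_L$ with $[0,L]$. Let $t_1\le\dots\le t_e$ be the walls on it, so that $e\ge1$. Let $u_0=y_0,u_1,\dots,u_e=y_k$ be the successive owners. In all, $2k$ walls were created, and at least $k+e$ remain. By Step 2,
\begin{equation}\label{eq:sigma}
\Sigma\le6(k-e).
\end{equation}
If $e=1$, all non-principal intervals have cost $0$, and the first alternative of the lemma holds. In general, the triangle inequality gives $\sum_{j=0}^k\theta_j\le\Sigma+W$, where
\[W=D_{u_0}(\alpha_0,u_1)+\sum_{j=1}^{e-1}D_{u_j}(u_{j-1},u_{j+1})+D_{u_e}(u_{e-1},\alpha_L).\]
It remains to prove that $W\le L+4e$. For $e\ge2$, this and \eqref{eq:sigma} give the second alternative.

\medskip\noindent\emph{Step 4: the boundary term.}
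Consider a wall at $t\in[0,L]$, with owners $u$ and $u'$ in either order, and work with strands through $u$. We have $i(r_t,u')=i(r_t,u)$. If $t$ is an integer, Lemma \ref{lem:angles}(1) gives $D_u(\alpha_t,u')\le2$.

Suppose that $t$ is not an integer. The strands of $r_t$ are those of $\alpha_{\lfloor t\rfloor}$ and $\alpha_{\lceil t\rceil}$, and they are pairwise within distance $1$. By \eqref{eq:mean}, either $\kappa_{u'}\le1$ on one of them, or $\kappa_{u'}=2$ on all of them. Thus one of the following holds:
\begin{itemize}
\item some strand of $r_t$ is within $3/2$ of every strand of $u'$;
\item every strand of $r_t$ is within $2$ of every strand of $u'$.
\end{itemize}
In both cases $D_u(\alpha_{\lfloor t\rfloor},u')$ and $D_u(\alpha_{\lceil t\rceil},u')$ are at most $5/2$.

Put $\nu_j=(\lfloor t_j\rfloor+\lceil t_j\rceil)/2$. We claim that
\[D_{u_j}(u_{j-1},u_{j+1})\le\nu_{j+1}-\nu_j+4\qquad(0<j<e).\]
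If $\lceil t_j\rceil\le\lfloor t_{j+1}\rfloor$, this follows from the bounds above by passing through $\alpha_{\lceil t_j\rceil},\dots,\alpha_{\lfloor t_{j+1}\rfloor}$, since consecutive terms make an angle at most $1$.

Otherwise the two walls lie in the same open side, so their families have the same strands. If the first case holds at both walls, the angle is at most $3/2+1+3/2=4$. If the second case holds at one of them, some strand is within $2$ of all strands of both neighbors, and the angle is again at most $4$. This proves the claim.

In the same way, the first and last terms of $W$ are at most $\nu_1+2$ and $L-\nu_e+2$. Adding up, we get $W\le L+4e$.
\end{proof}

\section{Minimal words}\label{sec:minimal}

We prove Proposition \ref{prop:main} together with the next two lemmas. The first supplies hypothesis (1) of Proposition \ref{prop:GB}. The second says that, along a short path, letters inside a surface cannot undo twisting about its boundary.

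\begin{lemma}\label{lem:rotation}
Let $w$ be a minimal word in $Y$ with product $h$. Suppose that all of its letters miss a curve $x$, and that one of them has center $x$. Then $d_x(s,hs)\ge12$ for every strand $s$ through $x$.
\end{lemma}

\begin{lemma}\label{lem:drift}
Let $\partial$ be a boundary component of $Y$, and let $w$ be a minimal word in $Y$ with product $h$, containing no twist about $\partial$. Suppose that
\[\xi_0\le\xi_1\le\dots\le\xi_L=h\xi_0+M\]
in $I(Y,\partial)$, where $M\in\Z$ and the arcs $\alpha(\xi_j)$ form a path of length $L\le15$. Then $M\ge0$. Likewise, $M\le0$ if the sequence is non-increasing.
\end{lemma}

We use induction on the number of curves in a pants decomposition of $Y$. So we assume Lemma \ref{lem:drift} for every component of $Y$ cut along a curve, and prove the three statements for $Y$ in turn. If $Y$ contains no curve, this assumption is vacuous.

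\begin{proof}[Proof of Lemma \ref{lem:rotation}]
Suppose that $s$ is joined to $hs$ by a chain of $a$ steps, $b$ of them long, with $a\le11$ and $a+b\le15$. By \eqref{eq:step}, we can represent its strands by pairs $(\xi_j^+,\xi_j^-)$ so that, for each sign, $\xi_j^\pm$ is non-decreasing in $j$ and $\xi_j^\pm-j$ is non-increasing. Using Lemma \ref{lem:surgery}(3), insert at most one term at each long step. Each of these four sequences then becomes a monotone sequence whose arcs form a path of length at most $15$.

Suppose first that a handle letter of $w$ has center $x$, say with support $Y^+$. By (W1) and (W2), the class $h$ acts on the arcs of $Y^+$ as a handle letter. The path on the $+$ side contradicts \eqref{eq:deep}.

Otherwise, by (W1), exactly one letter is a twist about $x$, say $T_x^{lp}$ with $l\ne0$. The other letters lying in $Y^\pm$ form a minimal word there, with no twist about $x^\pm$. Call its product $h^\pm$. Then
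\[\xi_a^\pm=h^\pm\xi_0^\pm+M^\pm,\qquad\text{where }|M^+-M^-|=|l|\,p\ge12.\]
Lemma \ref{lem:drift} for $Y^\pm$, applied to the four monotone sequences, gives $0\le M^\pm\le a$. Hence $|M^+-M^-|\le11$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Represent $w$ by a punctured disc with base point $*$ on its boundary, with one puncture for each letter, so that the monodromies around the standard loops are the letters of $w$. Any route from $*$ to a puncture determines a letter. Since the braid group acts transitively on distinguished systems of routes, this letter is the first letter of a word Hurwitz equivalent to $w$.

Assume that (a) fails, so that no such letter misses any $\alpha_j$. Then $w$ contains no boundary twist. If $Y$ is a handle, then $w$ contains no handle letter either, by (W2), since a handle has no separating curve and the $\alpha_j$ are arcs. So the center of every letter is a curve. We will use the following observation: if a handle letter does not miss an arc or a separating curve, then its center crosses it. Indeed, a proper handle of $Y$ contains no arc of $Y$, and its only separating curve is its boundary.

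We group the punctures into disjoint discs $E_1,\dots,E_N$, as follows. Suppose that $E_1,\dots,E_{v-1}$ have been chosen. Pick a puncture $q_v$ outside them, taking one with a handle letter if possible. Consider the discs which contain $q_v$, are disjoint from the previous discs, and have the property that all their letters miss the center $c_v$ of the letter at $q_v$. Here letters are compared along routes inside the disc. Among these discs, let $E_v$ contain the largest number of punctures. Continue until no puncture is left.

Let $P$ be the complement of the interiors of these discs. We check the three hypotheses of Proposition \ref{prop:GB}.

The word read in $E_v$ is a consecutive subword of a word Hurwitz equivalent to $w$, so it is minimal. Lemma \ref{lem:rotation} gives hypothesis (1).

Next, take a route in $P$ from $E_u$ to $E_v$, with $u<v$, and extend it inside $E_v$ to $q_v$. Along it, the letter at $q_v$ does not miss $c_u$. Otherwise we could have enlarged $E_u$ by a neighborhood of the extended route, which avoids $E_1,\dots,E_{u-1}$. If this letter is a twist letter, then $c_v$ crosses $c_u$. If it is a handle letter, then so is the letter at $q_u$. In that case $c_u$ is separating, and the observation shows again that $c_v$ crosses $c_u$. This is hypothesis (2).

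Finally, a route in $P$ from $*$ to $E_v$ extends to $q_v$. The failure of (a) and the observation give hypothesis (3).

Since $L\le15$, Proposition \ref{prop:GB} shows that $N=1$ and $L\ge12$. The transport of $c_1$ to $*$ is missed by all letters and crosses every $\alpha_j$. So (b) holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Reversing the orientation of $\widetilde\partial$ exchanges the two assertions, so we treat the first. We use induction on the number of letters. If $w$ is empty, then $\xi_0\le\xi_0+M$, so $M\ge0$. Otherwise, apply Proposition \ref{prop:main} to the path formed by the arcs $\alpha(\xi_j)$.

In case (a), the word $w$ is Hurwitz equivalent to a word $tw'$ in which $t$ misses some $\alpha(\xi_j)$. This word still contains no twist about $\partial$, so $t\xi_j=\xi_j$. The sequence
\[\xi_0\le\dots\le\xi_j\le t^{-1}\xi_{j+1}\le\dots\le t^{-1}\xi_L=(t^{-1}h)\xi_0+M\]
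satisfies the hypotheses for the shorter minimal word $w'$. Hence $M\ge0$.

In case (b), all letters miss a curve $x$ which crosses every $\alpha(\xi_j)$. Let $Y'$ be the component containing $\partial$ of $Y$ cut along $x$. Regard its universal cover as the region adjacent to $\widetilde\partial$ in the universal cover of $Y$. Let $\xi_j'$ be the boundary line of this region which separates $\widetilde\partial$ from $\xi_j$. Then $\alpha(\xi_j')$ is the initial segment of $\alpha(\xi_j)$, up to its first intersection with $x$. These segments form a path of arcs in $Y'$.

The passage from $\xi_j$ to $\xi'_j$ preserves weak inequalities and commutes with translation. It is also equivariant for the letters of $w$, where twists about $x$ and letters outside $Y'$ act trivially on $I(Y',\partial)$. By (W1), the remaining letters form a minimal word in $Y'$, and it contains no twist about $\partial$. If $h'$ is its product, then
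\[\xi_0'\le\dots\le\xi_L'=h'\xi_0'+M.\]
The lemma for $Y'$ gives $M\ge0$. This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J. Aramayona and L. Funar, \emph{Quotients of the mapping class group by power subgroups}, Bull. Lond. Math. Soc. 51 (2019); arXiv:1804.10440.

\bibitem{B} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{BHMS} J. Behrstock, M. Hagen, A. Martin and A. Sisto, \emph{A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups}, J. Topol. 17 (2024).

\bibitem{CSW} R. Coulon, A. Sisto and H. Wilton, \emph{Power quotients of surface groups and mapping class groups}, arXiv:2507.13701.

\bibitem{D} F. Dahmani, \emph{The normal closure of big Dehn twists and plate spinning with rotating families}, Geom. Topol. 22 (2018).

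\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{DHS} F. Dahmani, M. Hagen and A. Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{F} L. Funar, \emph{On the TQFT representations of the mapping class groups}, Pacific J. Math. 188 (1999).

\bibitem{FP} L. Funar and W. Pitsch, \emph{Images of quantum representations of mapping class groups and Dupont--Guichardet--Wigner quasi-homomorphisms}, J. Inst. Math. Jussieu 17 (2018).

\bibitem{HPW} S. Hensel, P. Przytycki and R. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015).

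\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

\bibitem{Hu} S. Humphries, \emph{Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. 34 (1992).

\bibitem{JS} T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).

\bibitem{Ma} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\end{thebibliography}

\end{document}
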